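\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of stability for a 3D MHD system]{A short proof of stability and decay for the 3D MHD equations with one-directional viscosity near a background magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A constant magnetic field can stabilize a conducting fluid whose viscosity acts in a single direction. Lin, Wu and Zhu proved this for the incompressible MHD equations in $\R^3$ with viscosity in $x_1$ and magnetic diffusion in $x_1$ and $x_2$: small perturbations of the field $(0,1,0)$ stay small in $H^3$ and decay in $H^2$ at explicit rates. We give a short, self-contained proof of their full theorem. The main simplification is to include the decay of the $L^\infty$ norm in the bootstrap. The classical tame product estimate then controls all high horizontal frequencies at once. No time-weighted energy estimate and no spectral decomposition is needed. Under the same hypotheses, the losses $t^{\varepsilon}$ become logarithms, and the rate $t^{-2/3+\varepsilon}$ improves to $t^{-1}\log t$.
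\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a theorem of Lin, Wu and Zhu \cite{LWZ} on the magnetohydrodynamic (MHD) equations with partial dissipation. Its difficulty is best seen from the Navier--Stokes equations in $\R^3$. With full viscosity, the decay theory is classical \cite{Sch}. With viscosity in two directions, small solutions are still global \cite{CDGG}, and their decay is described in \cite{JWY,XZ,Fu}. With viscosity in one direction, the energy estimate no longer closes, and global existence for small data is recorded as an open problem in \cite{LWZ}.

A magnetic field can make up for the second direction. Consider
\[
\begin{cases}
\p_t u+u\cdot\na u+\na P=\mu\p_1^2u+B\cdot\na B,\qquad x\in\R^3,\ t>0,\\
\p_t B+u\cdot\na B=\eta\Delta_hB+B\cdot\na u,\\
\na\cdot u=\na\cdot B=0,
\end{cases}
\]
where $\mu,\eta>0$ and $\Delta_h=\p_1^2+\p_2^2$. In terms of $b=B-(0,1,0)$, the Cauchy problem reads
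\begin{equation}\label{MHD}
\begin{cases}
\p_t u+u\cdot\na u+\na P=\mu\p_1^2u+b\cdot\na b+\p_2b,\\
\p_t b+u\cdot\na b=\eta\Delta_hb+b\cdot\na u+\p_2u,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}

We write $w=(u,b)$, $x_h=(x_1,x_2)$ and $\na_h=(\p_1,\p_2)$. The norm of $L^2(\R^3)$ is $\|\cdot\|$, and that of $L^p_{x_3}L^q_{x_h}$ is $\|\cdot\|_{p,q}$, with the horizontal norm taken first. We also set
\[
\|f\|_{Y^k}=\sum_{m=0}^k\|\p_3^mf\|_{2,1},\qquad \jb{t}=1+t,\qquad \ell(t)=\log(e+t).
\]
The positive constants $C$ and $c$ depend only on $\mu$ and $\eta$, and $f\lesssim g$ means $f\le Cg$.

\begin{theorem}\label{main}
There is $\delta_0=\delta_0(\mu,\eta)>0$ with the following property. Suppose that $w_0=(u_0,b_0)$ satisfies $\na\cdot u_0=\na\cdot b_0=0$ and
\begin{equation}\label{data}
\|w_0\|_{H^3}+\|w_0\|_{Y^2}\le\delta
\end{equation}
with $0<\delta\le\delta_0$. Then \eqref{MHD} has a unique solution $w\in C([0,\infty);H^3(\R^3))$. For all $t\ge0$,
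\begin{equation}\label{stab}
\|w(t)\|_{H^3}^2+\int_0^t\Big(\|\p_1u\|_{H^3}^2+\|\p_2u\|_{H^2}^2+\|\na_hb\|_{H^3}^2\Big)\,d\tau\lesssim\delta^2
\end{equation}
and
\begin{equation}\label{decay}
\begin{aligned}
\|w(t)\|&\lesssim\delta\jb{t}^{-\frac12},
&\|\na_hw(t)\|&\lesssim\delta\jb{t}^{-1},\\
\|w(t)\|_{H^1}&\lesssim\delta\,\ell(t)\jb{t}^{-\frac12},\quad
&\|w(t)\|_{L^\infty}+\|\na_hw(t)\|_{H^1}&\lesssim\delta\,\ell(t)\jb{t}^{-1},\\
\|w(t)\|_{H^2}&\lesssim\delta\jb{t}^{-\frac14},
&\|\p_1\na_hw(t)\|&\lesssim\delta\,\ell(t)\jb{t}^{-\frac54}.
\end{aligned}
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{LWZ}. That theorem assumes \eqref{data} and asserts \eqref{stab}, together with $L^2$ decay of order $\jb{t}^{-a}$ for the following quantities, where $0<\varepsilon\le\frac1{36}$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c|c}
 & w&\na_hw&\p_3w&\p_1\na_hw&\p_1\p_3w&\p_2^2w,\ \p_2\p_3w&\p_3^2w\\ \hline
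a&\frac12&1&\frac12-\varepsilon&\frac54-\varepsilon&1-\varepsilon&\frac23-\varepsilon&\frac14
\end{array}
\]
Each entry follows from \eqref{decay} and $\ell(t)\le C_\varepsilon\jb{t}^\varepsilon$. The threshold $\delta_0$ does not depend on $\varepsilon$, and the exponent $\frac23-\varepsilon$ improves to $1-\varepsilon$.

We next compare with earlier work on \eqref{MHD}. The proof in \cite{LWZ} couples three functionals: the $H^3$ energy, a time-weighted energy for the horizontal derivatives, and a decay functional containing all seven entries of the table. The last is estimated from the eigenvalues of the linearized system, on four frequency regions and one derivative at a time. In \cite{LWZ4}, the same authors proved stability in $H^4$ without using decay, by substituting the equations repeatedly into the worst cubic term. Lai, Wu, Zhang and Zhao \cite{LWZZ} refined that method and proved \eqref{stab} under smallness in $H^3$ alone. For data that satisfy \eqref{data} and are also small in $L^1(\R^3)$, they improved several of the rates by a finer spectral analysis. We do not recover these two extensions. Our aim is a short proof of the theorem in \cite{LWZ}, and it uses neither weighted energies, nor eigenvalues, nor repeated substitutions.

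Here is the plan of the proof. Let $D^2$ be the integrand in \eqref{stab}, with $D\ge0$. We use the functional $E=E_0+E_1$, where
\begin{align*}
E_0(T)&=\sup_{0\le t\le T}\|w\|_{H^3}+\Big(\int_0^TD^2\,dt\Big)^{\frac12},\\
E_1(T)&=\sup_{0\le t\le T}\Big\{\jb{t}^{\frac12}\|w\|+\jb{t}\|\na_hw\|+\frac{\jb{t}}{\ell(t)}\big(\|w\|_{L^\infty}+\|\na_hw\|_{H^1}\big)\Big\}.
\end{align*}
The theorem reduces to the a priori inequality
\begin{equation}\label{apriori}
E(T)\le C_0\big(\delta+E(T)^{\frac32}\big)\qquad\text{whenever }E(T)\le1.
\end{equation}

The linear flow decays like the two-dimensional heat flow for $|\xi_h|\le1$ and exponentially for $|\xi_h|>1$. At high horizontal frequencies the solution therefore decays as fast as the nonlinearity $N$. The tame estimate
\[
\|N\|_{H^k}\lesssim\|w\|_{L^\infty}\|w\|_{H^{k+1}}
\]
passes the decay of $\|w\|_{L^\infty}$ on to $\|N\|_{H^2}$, although $\|w\|_{H^3}$ is only known to be bounded. Since $H^2\subset L^\infty$, this closes the $L^\infty$ estimate at high frequencies and gives $\|\na_hw\|_{H^1}$ the same rate $t^{-1}\log t$. That rate makes the worst term of the energy estimate, $\int|\na_hw||\na^3w|^2\,dx$, integrable in time by H\"older's inequality. This is why the time-weighted energy can be dropped. At low horizontal frequencies, a companion bound for $\|N\|_{Y^k}$ trades one derivative for a factor $t^{-3/4}$. We use it to descend from $H^3$ to $H^2$, $H^1$ and $L^2$.

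Most of the individual tools are known. From \cite{LWZ} we take the coupling of an energy estimate with Duhamel's formula, the use of decay in the worst cubic term, the cross term $(\p_2u,b)_{H^2}$, and the use of incompressibility to bound $\|u_3\|_{\infty,2}$. The triple product inequality below is that of Cao and Wu \cite{CW} and Wu and Zhu \cite{WZ}. Lyapunov functions at a fixed frequency go back to Kawashima and his collaborators \cite{UKS}. Fujii \cite{Fu} propagates $L^\infty$ decay through Duhamel's formula for the anisotropic Navier--Stokes equations. Yu, Zhong and Zhu \cite{YZZ} recently used a fixed-frequency Lyapunov function, $L^\infty$ decay and the tame estimate for an anisotropic Boussinesq system. Our contribution is the choice of $E_1$ and the resulting short argument for \eqref{MHD}.

Section \ref{sec2} deduces Theorem \ref{main} from \eqref{apriori} and collects the inequalities we need. Sections \ref{sec3} and \ref{sec4} bound $E_0$ and $E_1$, which together gives \eqref{apriori}.

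\section{Proof of Theorem \ref{main} and anisotropic product inequalities}\label{sec2}

Besides Sobolev embedding and interpolation, we quote two classical facts. The first is the tame product estimate (see \cite[Chapter 3]{MB}): for integers $m\ge1$,
\begin{equation}\label{moser}
\|fg\|_{H^m}\le C_m\big(\|f\|_{L^\infty}\|g\|_{H^m}+\|g\|_{L^\infty}\|f\|_{H^m}\big).
\end{equation}
The second is Friedrichs' lemma \cite{Fr}, needed only for continuity in time. It says that if $J_\nu$ is a standard mollifier, $a\in W^{1,\infty}$ and $g\in L^2$, then $J_\nu(a\p_jg)-a\p_jJ_\nu g$ has $L^2$ norm at most $C\|\na a\|_{L^\infty}\|g\|$ and tends to $0$ in $L^2$ as $\nu\to0$.

For a pair of vector fields $W=(U,V)$, put
\begin{align*}
\LL W&=(\mu\p_1^2U+\p_2V,\ \eta\Delta_hV+\p_2U),\\
Q(w,W)&=(b\cdot\na V-u\cdot\na U,\ b\cdot\na U-u\cdot\na V).
\end{align*}
When $u$ and $b$ are divergence-free, integration by parts gives
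\begin{equation}\label{skew}
(\LL W,W)_{L^2}=-\mu\|\p_1U\|^2-\eta\|\na_hV\|^2,\qquad (Q(w,W),W)_{L^2}=0.
\end{equation}
System \eqref{MHD} is $\p_tw=\LL w+\PP N$, where $N=Q(w,w)$ and the Leray projection $\PP$ acts on both components. Let $\PP_n$ be $\PP$ followed by the Fourier cutoff to $|\xi|\le n$. The truncated problem
\begin{equation}\label{trunc}
\p_tw=\LL w+\PP_nN,\qquad w(0)=\PP_nw_0,
\end{equation}
is an ordinary differential equation in $\PP_nL^2$. By \eqref{skew}, $\|w\|$ does not increase, so the solution is global and belongs to $C^1([0,\infty);H^s)$ for every $s$. Sections \ref{sec3} and \ref{sec4} deal with this smooth solution, with constants independent of $n$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $w^n$ solve \eqref{trunc}. Propositions \ref{propE0} and \ref{propE1} give \eqref{apriori} for $w^n$. Enlarge $C_0$ so that $C_0\ge1$ and $E(0)\le C_0\delta$, and set $\delta_0=(4C_0)^{-3}$. If $E(T)\le4C_0\delta$, then $E(T)\le1$ and $E(T)^{3/2}\le\delta$, so that $E(T)\le2C_0\delta$. Since $E$ is continuous, $E(T)\le2C_0\delta$ for all $T$. This gives \eqref{stab} for $w^n$, and Proposition \ref{propE1} gives \eqref{decay}.

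The rest is the usual passage to the limit. For $m\ge n$, the difference $z=w^n-w^m$ satisfies
\[
\p_tz=\LL z+\PP\big(Q(w^n,z)+Q(z,w^m)\big)+r,\qquad \|z(0)\|+\|r\|\lesssim n^{-2},
\]
because the nonlinear terms are bounded in $H^2$. Also $\|Q(z,w^m)\|\lesssim\|z\|$. By \eqref{skew} and Gr\"onwall's inequality, $w^n$ converges in $C([0,T];L^2)$ for every $T$, and hence in $C([0,T];H^2)$ by interpolation. The limit $w$ solves \eqref{MHD} and satisfies \eqref{decay}. It satisfies \eqref{stab} by weak lower semicontinuity. The same difference estimate, with $r=0$, proves uniqueness.

Finally, $W=\p_i^3w$ solves $\p_tW=\LL W+\PP(Q(w,W)+R)$. Here $R$ consists of products $\na w\,\na^3w$ and $\na^2w\,\na^2w$, so it is bounded in $L^2$. By Friedrichs' lemma and dominated convergence, $J_\nu W$ solves the same equation with $R$ replaced by some $R_\nu$ that tends to $R$ in $L^1(0,T;L^2)$. Applying \eqref{skew} to differences shows that $J_\nu W$ is Cauchy in $C([0,T];L^2)$. Thus $w\in C([0,\infty);H^3)$.
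\end{proof}

We now prepare the inequalities used in the next two sections.

\begin{lemma}\label{lemaniso}
For $f,g,h\in H^2(\R^3)$ and $(p,q)=(2,\infty)$ or $(\infty,2)$,
\begin{gather}
\|f\|_{\infty,2}^2\le2\|f\|\|\p_3f\|\le\|f\|_{H^1}^2,\qquad \|fg\|_{2,1}\le\|f\|_{\infty,2}\|g\|,\label{vert}\\
\int|fgh|\,dx\le2\|f\|_{p,2}^{\frac12}\|\p_2f\|_{p,2}^{\frac12}\,\|g\|_{q,2}\,\|h\|^{\frac12}\|\p_1h\|^{\frac12}.\label{triple}
\end{gather}
\end{lemma}

\begin{proof}
We have $\sup_{x_i}|f|^2\le2\int|f||\p_if|\,dx_i$. This and the Cauchy--Schwarz inequality give \eqref{vert}. On each horizontal plane they also give
\begin{align*}
\int|fh|^2\,dx_h&\le\int\sup_{x_2}|f|^2\,dx_1\int\sup_{x_1}|h|^2\,dx_2\\
&\le4\|f\|_{L^2_{x_h}}\|\p_2f\|_{L^2_{x_h}}\|h\|_{L^2_{x_h}}\|\p_1h\|_{L^2_{x_h}}.
\end{align*}
Then \eqref{triple} follows from H\"older's inequality, first in $x_h$ and then in $x_3$.
\end{proof}

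The next lemma contains all the bounds we need on the nonlinearity.

\begin{lemma}\label{lemN}
Let $u$ and $b$ be divergence-free and belong to every $H^s$. For $1\le i\le3$ and $0\le m\le3$,
\begin{equation}\label{comm}
|\p_i^mN-Q(w,\p_i^mw)|\lesssim\sum_{j=1}^m|\na^jw|\,|\na^{m-j}\na_hw|.
\end{equation}
Moreover, with $K=\|w\|^{\frac12}\|\na_hw\|^{\frac12}+\|\na_hw\|_{H^1}$,
\begin{align}
\|N\|_{H^k}&\lesssim\|w\|_{L^\infty}\|w\|_{H^{k+1}},\qquad k=1,2,\label{NH}\\
\|N\|_{Y^k}&\lesssim K\|w\|_{H^{k+1}},\qquad k=0,1,\label{NY}\\
\|N\|_{Y^2}&\lesssim K\|w\|_{H^3}+\|w\|_{H^1}\|\na_hw\|_{H^2}.\label{NY2}
\end{align}
\end{lemma}

\begin{proof}
The difference in \eqref{comm} is a sum of terms $\p_i^sv_l\,\p_l\p_i^{m-s}z$, where $v,z\in\{u,b\}$, $1\le l\le3$ and $1\le s\le m$. If $l\ne3$, the second factor contains a horizontal derivative, and we take $j=s$. If $l=3$, the first factor contains one, because either $i\ne3$ or $\p_iv_3=-\p_1v_1-\p_2v_2$. In that case we take $j=m+1-s$. This proves \eqref{comm}.

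Since $v\cdot\na z=\sum_l\p_l(v_lz)$, the bound \eqref{NH} follows from \eqref{moser}.

Now let $0\le m\le k\le2$ and $w_3=(u_3,b_3)$. By \eqref{comm},
\[
|\p_3^mN|\lesssim|w_3|\,|\p_3^{m+1}w|+\sum_{j=0}^m|\na^jw|\,|\na^{m-j}\na_hw|.
\]
Hence, by \eqref{vert},
\[
\|\p_3^mN\|_{2,1}\lesssim\|w_3\|^{\frac12}\|\p_3w_3\|^{\frac12}\|w\|_{H^{k+1}}+\sum_{j=0}^m\|w\|_{H^{j+1}}\|\na_hw\|_{H^{m-j}}.
\]
Incompressibility gives $\|\p_3w_3\|\lesssim\|\na_hw\|$. So every term is $\lesssim K\|w\|_{H^{k+1}}$, except the one with $(m,j)=(2,0)$, which is the last term of \eqref{NY2}.
\end{proof}

\section{Energy estimate for $E_0$}\label{sec3}

From now on, $w$ solves \eqref{trunc} with data satisfying \eqref{data}. We fix $T$, write $E=E(T)$, and assume $E\le1$.

\begin{proposition}\label{propE0}
We have $E_0(T)\lesssim\delta+E^{3/2}$.
\end{proposition}

The stabilizing effect of the background field enters through the following computation. We use it here and again in Section \ref{sec4}.

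\begin{lemma}\label{lemcross}
Fix $\xi\in\R^3$, and let $U(t),V(t)\in\mathbb C^3$ solve
\begin{equation}\label{ode}
U'=-\mu\xi_1^2U+i\xi_2V+F,\qquad V'=-\eta|\xi_h|^2V+i\xi_2U+G.
\end{equation}
Then $X=\operatorname{Re}(i\xi_2U\cdot\overline V)$ satisfies
\begin{equation}\label{cross}
X'\ge\tfrac12\xi_2^2|U|^2-C(1+|\xi_h|^2)|\xi_h|^2|V|^2-|F|^2-|G|^2.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\[
X'=\xi_2^2|U|^2-\xi_2^2|V|^2-(\mu\xi_1^2+\eta|\xi_h|^2)X+\operatorname{Re}\big(i\xi_2F\cdot\overline V+i\xi_2U\cdot\overline G\big).
\]
In absolute value, the third term is at most $\frac14\xi_2^2|U|^2+(\mu+\eta)^2|\xi_h|^4|V|^2$, and the fourth is at most $\frac14\xi_2^2(|U|^2+|V|^2)+|F|^2+|G|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propE0}]
We differentiate in time the quantity $\|w\|^2+\sum_i\|\p_i^3w\|^2$, which is equivalent to $\|w\|_{H^3}^2$. The projection drops out because $\PP_nw=w$. By \eqref{skew} and \eqref{comm},
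\begin{equation}\label{energy}
\sup_{[0,T]}\|w\|_{H^3}^2+\int_0^T\big(\|\p_1u\|_{H^3}^2+\|\na_hb\|_{H^3}^2\big)\,dt\lesssim\delta^2+\int_0^T(I_1+I_2+I_3)\,dt,
\end{equation}
where
\[
I_j=\int|\na^jw|\,|\na^{3-j}\na_hw|\,|\na^3w|\,dx.
\]
Note that $\|\p_1w\|_{H^3}+\|\na_hw\|_{H^2}\lesssim D$. We apply \eqref{triple} with $h=\na^3w$, which contributes a factor $(ED)^{1/2}$, and then use \eqref{vert}:
\begin{align*}
I_1&\lesssim\|\na w\|_{\infty,2}^{\frac12}\|\p_2\na w\|_{\infty,2}^{\frac12}\,\|\na^2\na_hw\|\,(ED)^{\frac12}\lesssim ED^2,\\
I_2&\lesssim\|\na^2w\|^{\frac12}\|\p_2\na^2w\|^{\frac12}\,\|\na\na_hw\|_{\infty,2}\,(ED)^{\frac12}\lesssim ED^2,\\
I_3&\lesssim\|\na_hw\|_{\infty,2}^{\frac12}\|\p_2\na_hw\|_{\infty,2}^{\frac12}\,\|\na^3w\|\,(ED)^{\frac12}\lesssim E^{\frac32}\|\na_hw\|_{H^1}^{\frac34}D^{\frac34}.
\end{align*}
The last line uses $\|\p_2\na_hw\|_{\infty,2}^2\lesssim\|\na_hw\|_{H^1}D$. Since $\|\na_hw\|_{H^1}\le E\,\ell(t)\jb{t}^{-1}$, H\"older's inequality gives
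\[
\int_0^TI_3\,dt\lesssim E^{\frac94}\Big(\int_0^\infty\ell(t)^{\frac65}\jb{t}^{-\frac65}\,dt\Big)^{\frac58}\Big(\int_0^TD^2\,dt\Big)^{\frac38}\lesssim E^3.
\]
The left side of \eqref{energy} is therefore $\lesssim\delta^2+E^3$.

It remains to bound $\p_2u$. The pair $(U,V)=\widehat w$ solves \eqref{ode} with $(F,G)=\widehat{\PP_nN}$. Multiplying \eqref{cross} by $(1+|\xi|^2)^2$ and integrating in $\xi$ and $t$, we obtain
\[
\int_0^T\|\p_2u\|_{H^2}^2\,dt\lesssim\sup_{[0,T]}\|w\|_{H^3}^2+\int_0^T\big(\|\na_hb\|_{H^3}^2+\|N\|_{H^2}^2\big)\,dt.
\]
By \eqref{NH} and the definition of $E$,
\begin{equation}\label{NH2}
\|N(t)\|_{H^2}\lesssim E^2\ell(t)\jb{t}^{-1},
\end{equation}
and this is square integrable in time. Altogether $E_0(T)^2\lesssim\delta^2+E^3+E^4\lesssim\delta^2+E^3$.
\end{proof}

\section{Decay estimate for $E_1$}\label{sec4}

\begin{proposition}\label{propE1}
All the bounds in \eqref{decay} hold on $[0,T]$ with $\delta$ replaced by $\sigma=\delta+E^2$. In particular, $E_1(T)\lesssim\delta+E^2$.
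\end{proposition}

\subsection{Integral representation and linear bounds}

With $S(t)=e^{t\LL}\PP_n$, Duhamel's formula reads
\begin{equation}\label{duhamel}
w(t)=S(t)w_0+\int_0^tS(t-\tau)N(\tau)\,d\tau.
\end{equation}

\begin{lemma}\label{lemlin}
For $t>0$ and integers $j,k\ge0$ with $j+k\le2$,
\begin{align}
\|\na_h^jS(t)f\|_{H^k}&\lesssim\jb{t}^{-\frac{1+j}2}\|f\|_{Y^k}+e^{-ct}\|f\|_{H^{j+k}},\label{L1}\\
\|S(t)f\|_{L^\infty}&\lesssim\jb{t}^{-1}\|f\|_{Y^1}+e^{-ct}\|f\|_{H^2},\label{L2}\\
\|\p_1\na_hS(t)f\|&\lesssim\jb{t}^{-\frac32}\|f\|_{Y^0}+t^{-\frac12}e^{-ct}\|f\|_{H^1}.\label{L3}
\end{align}
\end{lemma}

\begin{proof}
The pair $(U,V)=\widehat{S(t)f}$ solves \eqref{ode} with $F=G=0$, and its initial modulus is at most $|\widehat f|$. For $0<\kappa\le1$, the function
\[
\Phi=|U|^2+|V|^2-\frac{\kappa X}{1+|\xi_h|^2}
\]
lies between $\frac12(|U|^2+|V|^2)$ and $2(|U|^2+|V|^2)$. By \eqref{ode} and \eqref{cross},
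\[
\Phi'\le-\Big(2\mu\xi_1^2+\frac{\kappa\,\xi_2^2}{2(1+|\xi_h|^2)}\Big)|U|^2-(2\eta-C\kappa)|\xi_h|^2|V|^2.
\]
Fix $\kappa$ with $C\kappa\le\eta$. Then $\Phi'\le-c\big(\xi_1^2+\frac{|\xi_h|^2}{1+|\xi_h|^2}\big)\Phi$, and so
\[
|\widehat{S(t)f}(\xi)|\lesssim
\begin{cases}
e^{-c|\xi_h|^2t}\,|\widehat f(\xi)|,&|\xi_h|\le1,\\
e^{-ct}e^{-c\xi_1^2t}\,|\widehat f(\xi)|,&|\xi_h|>1.
\end{cases}
\]

We estimate $L^2$ norms by Plancherel's theorem, and the $L^\infty$ norm by the $L^1$ norm of the Fourier transform. The region $|\xi_h|>1$ gives the second term in each of \eqref{L1}--\eqref{L3}, because $\|\widehat f\|_{L^1}\lesssim\|f\|_{H^2}$ and $|\xi_1|e^{-c\xi_1^2t}\lesssim t^{-1/2}$.

The horizontal Fourier transform maps $L^1_{x_h}$ to $L^\infty_{\xi_h}$. Hence, for each fixed $\xi_h$ with $|\xi_h|\le1$, Plancherel's theorem in $x_3$ gives
\[
\int(1+|\xi|^2)^k|\widehat f|^2\,d\xi_3\lesssim\|f\|_{Y^k}^2,\qquad\text{and so}\qquad\int|\widehat f|\,d\xi_3\lesssim\|f\|_{Y^1}.
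\]
Since $\int_{|\xi_h|\le1}|\xi_h|^{2j}e^{-c|\xi_h|^2t}\,d\xi_h\lesssim\jb{t}^{-1-j}$, this region gives the first term in each bound.
\end{proof}

Two elementary rules cover the time integrals. Let $\phi$ and $\psi$ be functions of the form $\jb{t}^{-a}$ or $\ell(t)\jb{t}^{-a}$, each with its own exponent $a\in[0,2]$. Then
\begin{gather}
\int_0^t\phi(t-\tau)\psi(\tau)\,d\tau\lesssim\phi(t)\int_0^t\psi\,d\tau+\psi(t)\int_0^t\phi\,d\tau,\label{conv1}\\
\int_0^t\big(1+(t-\tau)^{-\frac12}\big)e^{-c(t-\tau)}\psi(\tau)\,d\tau\lesssim\psi(t).\label{conv2}
\end{gather}
For the first, split the integral at $t/2$. For the second, use $\psi(\tau)\le\jb{t-\tau}^2\psi(t)$.

\subsection{Proof of Proposition \ref{propE1}}

We insert Lemmas \ref{lemN} and \ref{lemlin} into \eqref{duhamel} and evaluate the integrals by \eqref{conv1} and \eqref{conv2}. The term $S(t)w_0$ satisfies every bound in \eqref{decay}, by \eqref{data}, \eqref{L1} and \eqref{L2}. On $[0,T]$, the definition of $E$ gives
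\begin{equation}\label{K}
K+\|w\|_{L^\infty}\lesssim E\jb{t}^{-\frac34}.
\end{equation}

\medskip
\noindent\textbf{(1) The $H^2$ norm.}
By interpolation, $\|w\|_{H^1}\lesssim\|w\|^{2/3}\|w\|_{H^3}^{1/3}\le E\jb{t}^{-1/3}$. Thus \eqref{NH}, \eqref{NY2} and \eqref{K} give
\[
\|N\|_{Y^2}+\|N\|_{H^2}\lesssim E^2\jb{t}^{-\frac34}+E\jb{t}^{-\frac13}D.
\]
We use \eqref{L1} with $(j,k)=(0,2)$, and the Cauchy--Schwarz inequality for the term containing $D$:
\begin{align*}
\|w(t)\|_{H^2}&\lesssim\delta\jb{t}^{-\frac12}+E^2\int_0^t\jb{t-\tau}^{-\frac12}\jb{\tau}^{-\frac34}\,d\tau+E^2\Big(\int_0^t\jb{t-\tau}^{-1}\jb{\tau}^{-\frac23}\,d\tau\Big)^{\frac12}\\
&\lesssim\delta\jb{t}^{-\frac12}+E^2\jb{t}^{-\frac14}+E^2\ell(t)^{\frac12}\jb{t}^{-\frac13}\lesssim\sigma\jb{t}^{-\frac14}.
\end{align*}

\medskip
\noindent\textbf{(2) The $H^1$ and $L^\infty$ norms.}
By \eqref{NH}, \eqref{NY}, \eqref{K}, step (1) and $E\le1$,
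\[
\|N\|_{Y^1}+\|N\|_{H^1}\lesssim\jb{t}^{-\frac34}\|w\|_{H^2}\lesssim\sigma\jb{t}^{-1}.
\]
So \eqref{L1} with $(j,k)=(0,1)$ gives
\[
\|w(t)\|_{H^1}\lesssim\delta\jb{t}^{-\frac12}+\sigma\int_0^t\jb{t-\tau}^{-\frac12}\jb{\tau}^{-1}\,d\tau\lesssim\sigma\,\ell(t)\jb{t}^{-\frac12}.
\]
The right side of \eqref{L1} with $(j,k)=(1,1)$ is the same as that of \eqref{L2}. Using also \eqref{NH2}, we find
\begin{align*}
\|w(t)\|_{L^\infty}+\|\na_hw(t)\|_{H^1}
&\lesssim\delta\jb{t}^{-1}+\sigma\int_0^t\Big(\jb{t-\tau}^{-1}+e^{-c(t-\tau)}\ell(\tau)\Big)\jb{\tau}^{-1}\,d\tau\\
&\lesssim\sigma\,\ell(t)\jb{t}^{-1}.
\end{align*}

\medskip
\noindent\textbf{(3) The $L^2$ norms.}
By \eqref{NH}, \eqref{NY}, \eqref{K}, the bound $\|w\|_{L^\infty}\le E\,\ell(t)\jb{t}^{-1}$ and the two previous steps,
\[
\|N\|_{Y^0}+\|N\|_{H^1}\lesssim\jb{t}^{-\frac34}\|w\|_{H^1}+\ell(t)\jb{t}^{-1}\|w\|_{H^2}\lesssim\sigma\,\ell(t)\jb{t}^{-\frac54}.
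\]
This is integrable in time. For $j=0,1$, the bound \eqref{L1} with $k=0$ therefore gives
\[
\|\na_h^jw(t)\|\lesssim\delta\jb{t}^{-\frac{1+j}2}+\sigma\int_0^t\jb{t-\tau}^{-\frac{1+j}2}\ell(\tau)\jb{\tau}^{-\frac54}\,d\tau\lesssim\sigma\jb{t}^{-\frac{1+j}2}.
\]
Finally, we apply \eqref{L1} with $(j,k)=(2,0)$ to the data and \eqref{L3} to the nonlinearity:
\begin{align*}
\|\p_1\na_hw(t)\|&\lesssim\delta\jb{t}^{-\frac32}+\sigma\int_0^t\Big(\jb{t-\tau}^{-\frac32}+(t-\tau)^{-\frac12}e^{-c(t-\tau)}\Big)\ell(\tau)\jb{\tau}^{-\frac54}\,d\tau\\
&\lesssim\sigma\,\ell(t)\jb{t}^{-\frac54}.
\end{align*}
These are the six bounds in \eqref{decay}. This proves Proposition \ref{propE1}, and with it \eqref{apriori} and Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{CW} C. Cao and J. Wu, Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion, \emph{Adv. Math.} \textbf{226} (2011), 1803--1822.

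\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, Fluids with anisotropic viscosity, \emph{M2AN Math. Model. Numer. Anal.} \textbf{34} (2000), 315--335.

\bibitem{Fr} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} \textbf{55} (1944), 132--151.

\bibitem{Fu} M. Fujii, Large time behavior of solutions to the 3D anisotropic Navier--Stokes equation, arXiv:2108.11940.

\bibitem{JWY} R. Ji, J. Wu and W. Yang, Stability and optimal decay for the 3D Navier--Stokes equations with horizontal dissipation, \emph{J. Differential Equations} \textbf{290} (2021), 57--77.

\bibitem{LWZZ} S. Lai, J. Wu, J. Zhang and X. Zhao, Global stability and sharp decay estimates for 3D MHD equations with only vertical dissipation near a background magnetic field, \emph{Adv. Math.} \textbf{486} (2026), 110747; arXiv:2403.07293.

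\bibitem{LWZ4} H. Lin, J. Wu and Y. Zhu, Global solutions to 3D incompressible MHD system with dissipation in only one direction, \emph{SIAM J. Math. Anal.} \textbf{55} (2023); arXiv:2210.16434.

\bibitem{LWZ} H. Lin, J. Wu and Y. Zhu, Stability and large-time behavior on 3D incompressible MHD equations with partial dissipation near a background magnetic field, \emph{Arch. Ration. Mech. Anal.} \textbf{249} (2025), Paper No. 26. Statements are quoted from arXiv:2210.16600.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} \textbf{88} (1985), 209--222.

\bibitem{UKS} T. Umeda, S. Kawashima and Y. Shizuta, On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics, \emph{Japan J. Appl. Math.} \textbf{1} (1984), 435--457.

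\bibitem{WZ} J. Wu and Y. Zhu, Global solutions of 3D incompressible MHD system with mixed partial dissipation and magnetic diffusion near an equilibrium, \emph{Adv. Math.} \textbf{377} (2021), 107466.

\bibitem{XZ} L. Xu and P. Zhang, Enhanced dissipation for the third component of 3D anisotropic Navier--Stokes equations, arXiv:2107.06453.

\bibitem{YZZ} T. Yu, Y. Zhong and N. Zhu, Stability of the 3D Boussinesq equations with horizontal viscosity and one-directional thermal diffusion, arXiv:2612.10408.

\end{thebibliography}

\end{document}
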